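\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\LLC}{LLC}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\autm}{\mathrm{autm}}
\newcommand{\spec}{\mathrm{spec}}
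\newcommand{\qs}{\mathrm{qs}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wh}{\widehat}
\newcommand{\tBox}{\widetilde{\Box}}
\newcommand{\isoarrow}{\stackrel{\sim}{\longrightarrow}}

\title{Non-singular supercuspidal blocks and commutator pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe and Ohara attached cohomology classes of degree two to supercuspidal Bernstein blocks and to enhanced $L$-parameters, and proved that these classes match under Kaletha's correspondence for non-singular supercuspidal representations.
We give a short proof of their theorem, valid in every characteristic.
Both classes are commutator pairings.
We compare them by lifting commuting Weyl group elements to commuting elements of the normalizer, and by evaluating one character of an auxiliary torus.
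\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi$ be an irreducible supercuspidal representation of a connected reductive group $G$ over a non-archimedean local field $F$.
The unramified characters $\chi$ with $\pi\otimes\chi\simeq\pi$ form a finite group $X_{\unr}(G)_\pi$, which acts projectively on the space of $\pi$.
The class $[\mu_\fs]$ of this projective action depends only on the inertial class $\fs$ of $\pi$.
By \cite[Theorem~1.1]{AO}, it determines the Bernstein block of $\pi$ as a category over its center.

On the spectral side, the torus $\cX_G=Z(\wh G)^{I_F,\circ}$ surjects onto $X_{\unr}(G)$ and acts on the conjugacy classes of enhanced $L$-parameters.
Clifford theory gives a class $[\mu_{(\varphi,\rho)}]$ on the stabilizer of $[(\varphi,\rho)]$.
Both definitions are recalled in Section~\ref{sec:notation}.

\begin{conjecture}[{\cite[Conjecture~1.2]{AO}}]\label{conj}
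Let $\pi\mapsto[(\varphi,\rho)]$ be a local Langlands correspondence on $\fs$, injective and compatible with unramified twists.
Then $[\mu_{(\varphi,\rho)}]$ is the inflation of $[\mu_\fs]$.
\end{conjecture}

Inflation is injective here, so this is an equality in $H^2(X_{\unr}(G)_\pi,\C^\times)$.

Kaletha \cite{Kal21} attached supercuspidal representations and an $L$-parameter to a tame $F$-non-singular elliptic pair $(S,\theta)$.
To match representations with enhancements, he chooses an isomorphism $\iota\colon\Box_{\autm}\to\Box_{\spec}$ between two central extensions of a finite group by $\C^\times$.
Abe and Ohara enlarged these to central extensions $\tBox_{\autm}$ and $\tBox_{\spec}$ of a group $\cW$ that also records unramified twists (their notation carries an additional subscript $F^{\unr}$).
We reprove their main result, \cite[Theorem~1.3]{AO}.

\begin{theorem}[Theorem~\ref{thm:comparison}, Corollary~\ref{cor:main}]\label{thm:intro}
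There is an isomorphism of extensions $\widetilde\iota\colon\tBox_{\autm}\isoarrow\tBox_{\spec}$.
Let $\iota$ be the restriction to $\Box_{\autm}$ of any such isomorphism.
On each block containing a representation attached to $(S,\theta)$, Kaletha's correspondence formed with $\iota$ is injective, is compatible with unramified twists, and satisfies Conjecture~\ref{conj}.
\end{theorem}

The starting point is that $\cW$ is abelian, so that the extensions and the classes are determined by commutators.
The proof then has three steps.
\begin{enumerate}
\item
The self-twists of the representations attached to $(S,\theta)$ all come from one explicit action, given by formula \eqref{eq:action}.
This identifies $[\mu_\fs]$ with the inverse of the commutator pairing of $\tBox_{\autm}$, in any depth.
The spectral class is treated in the same way.
\item
Commuting elements of a Weyl group have commuting rational lifts (Lemma~\ref{lem:lifts}).
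The reason is that the Tits cocycle comes from a $2$-torsion class with coefficients in a permutation lattice, whereas $H^2(\Z^3,\Z)$ is torsion-free.
\item
After step (2), both commutator pairings are computed inside tori.
Their equality follows from the Langlands correspondence for one unramified cocycle (Lemma~\ref{lem:duality}).
\end{enumerate}

\subsection*{Relation to prior work}

The theorem and the groups $\tBox_{\autm}$, $\tBox_{\spec}$ are due to Abe and Ohara.
Their proof, modelled on that of \cite[Proposition~4.5.1]{Kal21}, uses three substantial inputs:
the reduction to depth zero of \cite{AFMO},
the splitting theorems \cite[Proposition~2.3.3, Corollary~4.5.5]{Kal21},
and a chain-level calculation with the duality for complexes of tori of \cite[Section~5]{Kal22}.
The last input was available only in characteristic zero, and has since been extended to function fields by Dillery \cite{Dil26}.
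We use none of these results, and no result of \cite{AO}.
From \cite{Kal21} we take the construction and classification of the representations and parameters, including the normalized intertwining operators that enter their definition.
The isomorphism $\Box_{\autm}\simeq\Box_{\spec}$ is not assumed; it is reproved along the way.

We keep from \cite{Kal21,AO} the idea of comparing each side with a base case.
Lemma~\ref{lem:lifts} rests on the work of Tits \cite{Tits} and on the cocycle formula of Langlands and Shelstad \cite{LS}, who also analyze this cocycle one orbit of roots at a time.
Lemma~\ref{lem:duality} is an elementary substitute for the pairing of Kottwitz and Shelstad \cite[Appendix~A.3]{KS}.
Commutators of self-twists were used for inner forms of $\mathrm{SL}_n$ by Hiraga and Saito \cite{HS}, and alternating forms appear in \cite[Section~3.2]{AO}.
Compatibility with unramified twists in depth zero was first obtained by Solleveld and Xu \cite{SX}.

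\subsection*{Structure of the paper}

Section~\ref{sec:notation} fixes conventions.
Section~\ref{sec:lemmas} contains three general lemmas.
In Section~\ref{sec:main} we define the two extensions, express the two classes through them, and compare them.

\section{Notation and assumptions}\label{sec:notation}

The field $F$ has arbitrary characteristic and residue field $k_F$ of characteristic $p$.
We write $\Gamma\supset W_F\supset I_F$ for its Galois, Weil and inertia groups, $F^{\unr}$ for its maximal unramified extension, and $\sigma\in W_F$ for a geometric Frobenius element.
We put $[x,y]=xyx^{-1}y^{-1}$ and ${}^g\rho(x)=\rho(g^{-1}xg)$.

As in \cite[Section~5]{AO}, we assume that $G$ is tamely ramified and that $p$ is odd, good for $G$, and prime to the orders of $\pi_0(Z(G))$ and $\pi_1(G_{\mathrm{der}})$.
These hypotheses enter only through Kaletha's construction.

Let $T$ be an $F$-torus.
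The Kottwitz homomorphism $T(F^{\unr})\to X_*(T)_{I_F}$ of \cite[Section~7]{Kot97} gives a functorial, $\sigma$-invariant pairing
\[
\langle\ ,\ \rangle\colon T(F^{\unr})\times\wh T^{I_F}\to\C^\times .
\]
For $y\in\wh T^{I_F}$, let $\underline y\in Z^1(W_F,\wh T)$ be the cocycle that is trivial on $I_F$ and has value $y$ at $\sigma$.
For $y\in\wh T$, put $\partial y(\gamma)=\gamma(y)/y$.
We use two standard facts.
\begin{itemize}
\item[(T1)]
The Langlands correspondence $H^1(W_F,\wh T)\simeq\Hom_{\mathrm{cts}}(T(F),\C^\times)$ is functorial in $T$, and sends $\underline y$ to $\langle\,\cdot\,,y\rangle$; see \cite[Section~4.5]{Kal15} or \cite{Mis}.
\item[(T2)]
Every class in $H^1(F,T)$ is represented by an unramified cocycle.
If $b\in T(F^{\unr})$ is its value at $\sigma$, then the Tate--Nakayama isomorphism $H^1(F,T)\simeq\Hom(\pi_0(\wh T^\Gamma),\C^\times)$ sends the class to $\langle b,\cdot\,\rangle$; see \cite[Section~2]{Kot85} and \cite[Section~7]{Kot97}.
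\end{itemize}
Both dualities are normalized by the same reciprocity map, the one sending uniformizers to geometric Frobenius elements, as in \cite[Section~5.5]{AO}.
If the arithmetic normalization is used for both, one takes $\sigma$ to be arithmetic throughout.

The Kottwitz homomorphism of $G$ identifies $\cX_G$ with the group of unramified characters of $G(F^{\unr})$.
We write $z\mapsto\chi_z$ for this identification.
Every element of $X_{\unr}(G)$ is the restriction of some $\chi_z$.

We now recall the two classes.
For $\chi\in X_{\unr}(G)_\pi$ choose an isomorphism $I_\chi\colon\pi\to\pi\otimes\chi$.
Then $[\mu_\fs]$ is defined by $I_{\chi_1}I_{\chi_2}=\mu_\fs(\chi_1,\chi_2)I_{\chi_1\chi_2}$.

Realize $G$ as a rigid inner twist with respect to a finite central subgroup $Z$ \cite{Kal16,Dil23}.
A superscript $+$ on a subgroup of $\wh G$ denotes its preimage in $\wh{G/Z}$.
An enhancement of a parameter $\varphi$ is an irreducible representation $\rho$ of $\pi_0(S_\varphi^+)$, where $S_\varphi=\Cent_{\wh G}(\varphi)$.
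The group $\cX_G$ acts by $z\cdot(\varphi,\rho)=(\underline z\varphi,\rho)$.
Consider the $\hat n\in\wh G^+$ such that ${}^{\hat n}\rho\simeq\rho$ and ${}^{\hat n}\varphi=\underline z\varphi$ for some $z\in\cX_G$.
They form an extension of the stabilizer of $[(\varphi,\rho)]$ by $S_\varphi^+$.
Choose isomorphisms $A_{\hat n}\colon{}^{\hat n}\rho\to\rho$ with $A_{\hat nh}=A_{\hat n}\rho(h)$ for $h\in S_\varphi^+$.
Then $[\mu_{(\varphi,\rho)}]$ is defined by $A_{\hat n_1}A_{\hat n_2}=\mu_{(\varphi,\rho)}(z_1,z_2)A_{\hat n_1\hat n_2}$.

For a class $[\mu]$ on an abelian group, put $\alt[\mu](x,y)=\mu(x,y)/\mu(y,x)$.
The definitions give
\begin{equation}\label{eq:alt}
[I_{\chi_1},I_{\chi_2}]=\alt[\mu_\fs](\chi_1,\chi_2),\qquad
[A_{\hat n_1},A_{\hat n_2}]=\alt[\mu_{(\varphi,\rho)}](z_1,z_2)\,\rho([\hat n_1,\hat n_2]).
\end{equation}
Commutators are unchanged by rescaling, so \eqref{eq:alt} holds for arbitrary choices of the isomorphisms.

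\section{Three lemmas}\label{sec:lemmas}
\numberwithin{equation}{subsection}

The results of this section do not involve supercuspidal representations.

\subsection{Central extensions of abelian groups}

For a group $\Box$ containing $\C^\times$ as a central subgroup, let $\Irr(\Box,\id)$ be the set of irreducible representations on which $\C^\times$ acts by the identity character.

\begin{lemma}\label{lem:heis}
Let $\cW$ be an abelian group and $\tBox$ a central extension of $\cW$ by $\C^\times$.
\begin{enumerate}
\item
The commutator pairing $\cW\times\cW\to\C^\times$ determines the extension up to isomorphism.
Equivalently, $\alt$ is injective on $H^2(\cW,\C^\times)$.
\item
Let $\Box$ be the preimage of a finite subgroup of $\cW$, and let $C$ be its centralizer in $\tBox$.
The stabilizer in $\tBox$ of any $\rho\in\Irr(\Box,\id)$ is $C\cdot\Box$.
\end{enumerate}
\end{lemma}
\begin{proof}
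(1) The difference of two extensions with the same pairing is abelian.
It splits because $\C^\times$ is divisible.

(2) Clearly $C\cdot\Box$ stabilizes $\rho$.
If $x$ stabilizes $\rho$, it fixes the central character of $\rho$, so $[x,\cdot\,]$ is a character of the finite abelian group $\Box/Z(\Box)$.
The commutator pairing on this group is perfect.
Hence $[x,\cdot\,]=[h,\cdot\,]$ on $\Box$ for some $h\in\Box$, and $xh^{-1}\in C$.
\end{proof}

\subsection{Commuting lifts of Weyl group elements}

\begin{lemma}\label{lem:lifts}
Let $M$ be a connected reductive group over an algebraically closed field.
Let $\tau$ be an automorphism of $M$, or the Frobenius endomorphism of a structure over a finite field.
Let $T$ be a $\tau$-stable maximal torus on which $t\mapsto\tau(t)/t$ is surjective.
Then any two commuting $\tau$-fixed elements $w_1,w_2$ of the Weyl group $W_M$ have commuting $\tau$-fixed lifts in $N_M(T)$.
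\end{lemma}
\begin{proof}
Choose a pinning with torus $T$, and write $\tau=\Ad(n)\circ\tau_0$ with $n\in N_M(T)$ and $\tau_0$ preserving the pinning.
Put $\widetilde N=N_M(T)\rtimes\Z$ and $\widetilde W=W_M\rtimes\Z$, where $\Z$ acts through $\tau_0$.
The Tits section commutes with $\tau_0$, so it extends to a section $v\mapsto\dot v$ of $\widetilde N\to\widetilde W$.

Let $L$ be the free abelian group on the root hyperplanes, and let $D$ be the positive chamber.
Sending the hyperplane of $\alpha$ to $\alpha^\vee(-1)$ defines a $\widetilde W$-equivariant homomorphism $e\colon L\to T$.
For $v,v'\in\widetilde W$, let $\lambda(v,v')\in L$ be the sum of the hyperplanes that separate $vD$ from both $D$ and $vv'D$.
By \cite[Lemma~2.1.A]{LS}, which follows from Tits's relations in any characteristic,
\[
\dot v\,\dot v'=e(\lambda(v,v'))\,(vv')^{\textstyle\cdot}.
\]
Let $\ell(v)\in L$ be the sum of the hyperplanes separating $D$ from $vD$.
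Then
\[
2\lambda(v,v')=\ell(v)+v\ell(v')-\ell(vv').
\]
Thus $\lambda$ is a $2$-cocycle whose class is killed by $2$.

The image of $n\tau_0$ in $\widetilde W$ and the elements $w_1,w_2$ commute with one another.
They define a homomorphism $\Z^3\to\widetilde W$.
By Shapiro's lemma, $H^2(\Z^3,L)$ is a direct sum of groups $H^2(\Sigma,\Z)$ with $\Sigma$ of finite index in $\Z^3$.
Each $\Sigma$ is isomorphic to $\Z^3$, so $H^2(\Z^3,L)$ is torsion-free.
The pullback of $\lambda$ is therefore a coboundary, and the homomorphism lifts to $\widetilde N$.

We obtain commuting elements $tn\tau_0,m_1,m_2$, where $t\in T$ and $m_i$ lifts $w_i$.
Choose $t_0\in T$ with $\tau(t_0)/t_0=t$.
Conjugation by $t_0$ takes $tn\tau_0$ to $n\tau_0$, so the elements $t_0m_it_0^{-1}$ are the required lifts.
\end{proof}

\subsection{A duality formula for tori}

\begin{lemma}\label{lem:duality}
Let $T\xrightarrow{f}U\xrightarrow{g}S$ be homomorphisms of $F$-tori with $g\circ f=1$ and $\wh T^{I_F}$ connected.
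Let $b\in T(F^{\unr})$ be the value at $\sigma$ of an unramified cocycle, and let $\theta$ be a character of $S(F)$ with parameter $a\in Z^1(W_F,\wh S)$.
Suppose that $u\in U(F^{\unr})$, $\hat u\in\wh U$ and $\zeta\in\wh U^{I_F}$ satisfy
\[
\sigma(u)/u=f(b),\qquad \hat g\circ a=\partial\hat u\cdot\underline\zeta^{-1},\qquad \hat f(\zeta)=1 .
\]
Then $g(u)\in S(F)$, $\hat f(\hat u)\in\wh T^\Gamma$, and
\[
\theta(g(u))\,\langle u,\zeta\rangle=\langle b,\hat f(\hat u)\rangle^{-1}.
\]
\end{lemma}
\begin{proof}
The first two assertions follow by applying $g$ and $\hat f$ to the hypotheses.

Embed $T$ in $P=\Res_{E/F}T_E$, where $E$ splits $T$.
By Hilbert's Theorem~90, $b=\sigma(u')/u'$ for some $u'\in P(F^{\unr})$.
Replace $U,u,\hat u,\zeta$ by $U\times P$, $(u,u')$, $(\hat u,1)$, $(\zeta,1)$, with $g$ trivial on $P$.
This changes neither side of the formula, so we may assume that $f$ is a closed immersion.
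Put $Q=U/T$, so that $\wh Q=\ker\hat f$.
The map $g$ factors through $Q$, and the image $\bar u$ of $u$ lies in $Q(F)$.

A surjection of complex tori induces a surjection on the identity components of the $I_F$-invariants.
Hence there is $\hat v\in\wh U^{I_F}$ with $\hat f(\hat v)=\hat f(\hat u)$.
Since $\hat u/\hat v\in\wh Q$, the cocycle $\hat g\circ a$ is cohomologous in $\wh Q$ to $\underline y$, where
\[
y=\sigma(\hat v)\,\hat v^{-1}\zeta^{-1}\in\wh Q^{I_F}.
\]
Now (T1) for the torus $Q$ gives $\theta(g(u))=\langle\bar u,y\rangle=\langle u,y\rangle$.
Therefore
\[
\theta(g(u))\,\langle u,\zeta\rangle
=\langle\sigma^{-1}(u)/u,\hat v\rangle
=\langle\sigma^{-1}(b),\hat f(\hat v)\rangle^{-1}
=\langle b,\hat f(\hat u)\rangle^{-1}.\qedhere
\]
\end{proof}

\section{Non-singular supercuspidal blocks}\label{sec:main}

In this section we prove Theorem~\ref{thm:intro}.
Fix a tame $F$-non-singular elliptic pair $(S,\theta)$ in the sense of \cite[Definition~3.4.1]{Kal21}, of any depth.

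\subsection{The two extensions}

Let $H=G^0\supset S$ be the smallest twisted Levi subgroup in the Yu datum of $(S,\theta)$.
Write $S_{\scn}$ and $S_{\ad}$ for the corresponding tori of $H_{\scn}$ and $H_{\ad}$.
The dual of $S_{\ad}$ is a maximal torus $\wh S_{\scn}$ of the simply connected cover $\wh H_{\scn}$ of the derived group of $\wh H$.
Put
\[
N=N_H(S)(F),\qquad \Omega=(N_H(S)/S)(F),\qquad \cX=Z(\wh H)^{I_F,\circ}\supset\cX_G .
\]
For $z\in\cX$, the character $\chi_z$ of $H(F^{\unr})$ is trivial on $H_{\scn}(F^{\unr})$ and equals $\langle\,\cdot\,,z\rangle$ on $S(F^{\unr})$.
We need the following features of Kaletha's construction; they are also reviewed in \cite[Sections~5.1 and~5.2]{AO}.

\begin{itemize}
\item[(K1)]
The torus $S$ is elliptic and maximally unramified in $H$, so $I_F$ preserves a positive system of roots of $(H,S)$.
The pullback $\theta_{\scn}$ of $\theta$ to $S_{\scn}(F)$ has depth zero and is $F$-non-singular \cite[Section~3.4]{Kal21}.
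\item[(K2)]
One fixes an embedding $j_0$ of $S$ in the quasi-split inner form $H_{\qs}$, stably conjugate to the inclusion $j\colon S\to H$, whose associated point $y_0$ in the building is an absolutely special vertex.
The class $\inv(j_0,j)$ defines a character $\eta$ of $\wh S^{\Gamma,+}$ \cite[Section~4.4]{Kal21}.
\item[(K3)]
The parameter $\varphi$ of $(S,\theta)$ is the composite of an $L$-embedding ${}^LH\to{}^LG$ with $\varphi_H=a\cdot\xi$.
Here $a\in Z^1(W_F,\wh S)$ is the parameter of $\theta$, and $\xi$ is the restriction to $W_F$ of the embedding ${}^LS\to{}^LH$ given by unramified $\chi$-data.
Moreover $\Cent_{\wh G}(\varphi(I_F))\subset N_{\wh H}(\wh S)$.
See \cite[Sections~4.1, 4.2 and~4.4]{Kal21}.
\end{itemize}

We draw three consequences.
First, $\wh S_{\scn}^{\Gamma}$ is finite by ellipticity, and $\wh S_{\scn}^{I_F}$ is connected because $I_F$ permutes a basis of $X_*(S_{\ad})$.

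Second, $\Ad\xi(I_F)$ preserves a pinning of $\wh H$ with torus $\wh S$.
To see this, compute $\xi$ by the formula of \cite[Section~2.6]{LS}, using an $I_F$-stable positive system and coset representatives of the form $\gamma\sigma^k$ with $\gamma\in I_F$.
As the $\chi$-data are unramified, the result is $\xi(\gamma)=1\rtimes\gamma$ for $\gamma\in I_F$.

Third, choose the inner twist $\psi\colon H_{\qs}\to H$ so that $\psi\circ j_0=j$.
Its cocycle has values in $S_{\ad}$.
By (T2) we may assume that this cocycle is unramified, with value $b$ at $\sigma$.
Thus $H(F^{\unr})=H_{\qs}(F^{\unr})$, and the Frobenius actions are related by $\sigma_H=\Ad(b)\circ\sigma_{\qs}$.
The class of $b$ is the image of $\inv(j_0,j)$.
The duality that defines $\eta$ is functorial and extends Tate--Nakayama duality (\cite[Corollary~5.4]{Kal16}, \cite[Corollary~7.11]{Dil23}).
Hence the pullback of $\eta$ to $\wh S_{\scn}^\Gamma$ is given by
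\begin{equation}\label{eq:eta}
\eta(\hat c)=\langle b,\hat c\rangle .
\end{equation}
This is the only property of $\eta$ that the comparison uses.

\begin{lemma}\label{lem:base}
The stabilizer of $\theta_{\scn}$ in $\Omega$ is abelian.
Any two commuting elements $w_1,w_2\in\Omega$ have
\begin{enumerate}
\item lifts $m_1,m_2\in H_{\qs,\scn}(F)$ with $\theta_{\scn}([m_1,m_2])=1$, and
\item commuting lifts $\hat m_1,\hat m_2\in\wh H_{\scn}$ fixed by $\Ad\xi(W_F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathsf M$ be the reductive quotient of the parahoric group of $H_{\qs,\scn}$ at $y_0$, and let $\mathsf S$ be its maximal torus coming from $S_{\scn}$.
Since $y_0$ is special over $F^{\unr}$, \cite[Lemma~3.4.10]{Kal19} shows that $\Omega$ is the group of $k_F$-points of the Weyl group of $(\mathsf M,\mathsf S)$.
It also shows that the normalizer of $S_{\scn}$ in the parahoric subgroup surjects onto $N_{\mathsf M}(\mathsf S)(k_F)$.
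The kernel is $S_{\scn}(F)_{0+}$, on which $\theta_{\scn}$ is trivial.
So (1) follows from Lemma~\ref{lem:lifts} for $\mathsf M$, whose hypothesis holds by Lang's theorem.

By \cite[Section~3.1]{Kal21}, $\theta_{\scn}$ induces a non-singular character of $\mathsf S(k_F)$.
In the terms of \cite[Section~5]{DL}, this character is the class modulo $X^*(\mathsf S)$ of a vector $\nu\in X^*(\mathsf S)\otimes\Q$ that pairs integrally with no coroot.
On its stabilizer, $w\mapsto w\nu-\nu$ is a homomorphism to $X^*(\mathsf S)$ modulo the root lattice.
It is injective, because $\nu$ lies in an open alcove and so has trivial stabilizer in the affine Weyl group.
This proves the first assertion.

For (2), let $M$ be the identity component of the fixed group of $\Ad\xi(I_F)$ in $\wh H_{\scn}$.
Since $I_F$ preserves a pinning, $M$ is reductive with maximal torus $T=\wh S_{\scn}^{I_F}$, and its Weyl group consists of the $I_F$-fixed elements of the absolute Weyl group \cite[Proposition~4.1]{Hai}.
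The automorphism $\tau=\Ad\xi(\sigma)$ of $M$ has finitely many fixed points on $T$, so $t\mapsto\tau(t)/t$ is surjective.
Apply Lemma~\ref{lem:lifts}.
\end{proof}

For $w\in\Omega$, the endomorphism $s\mapsto w(s)/s$ of $S$ factors through a homomorphism $d_w\colon S_{\ad}\to S$.
Its dual $\hat d_w\colon\wh S\to\wh S_{\scn}$ sends $\hat s$ to $w^{-1}(\hat s')/\hat s'$, where $\hat s'\in\wh S_{\scn}$ is any element with the same image as $\hat s$ in the adjoint group.

\begin{lemma}\label{lem:equations}
Let $w\in\Omega$, and let $m\in H_{\qs,\scn}(F)$ and $\hat m\in\wh H_{\scn}$ be lifts of $w$, with $\hat m$ fixed by $\Ad\xi(W_F)$.
\begin{enumerate}
\item
For $s\in S(F^{\unr})$, the element $sm$ lies in $N$ if and only if $\sigma(s)/s=d_w(b)$.
Such an $s$ exists if and only if $w$ fixes $\eta$.
\item
For $\hat s\in\wh S$ and $z\in\cX$, the element $\hat n=\hat m\hat s^{-1}$ satisfies ${}^{\hat n}\varphi_H=\underline z\varphi_H$ if and only if $w^{-1}(a)/a=\underline z^{-1}\partial\hat s$.
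Such an $\hat s$ exists if and only if ${}^w\theta=\theta\chi_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\sigma_H(sm)=\sigma(s)d_w(b)^{-1}m$, which gives the equation.
By (T2), it is solvable if and only if $\langle b,\hat d_w(\hat s)\rangle=1$ for all $\hat s\in\wh S^\Gamma$.
By \eqref{eq:eta}, this number is $\eta(w^{-1}(k)/k)$ for any $k\in\wh S^{\Gamma,+}$ above $\hat s$.

(2) The conjugate of $\varphi_H$ by $\hat n^{-1}$ is $w^{-1}(a)\,(\partial\hat s)^{-1}\,\xi$.
Equating this with $\underline z^{-1}a\,\xi$ gives the equation, and (T1) gives the criterion for its solvability.
\end{proof}

We can now define the groups in Theorem~\ref{thm:intro}.
Put
\[
\cW=\{(w,z)\in\Omega\times\cX\mid{}^w\eta=\eta,\ {}^w\theta=\theta\chi_z\}.
\]
Each $w$ occurring here fixes $\theta_{\scn}$, so $\cW$ is abelian by Lemma~\ref{lem:base}.

Let $\tBox_{\autm}$ be the group of triples $(n,z,c)\in N\times\cX\times\C^\times$ with ${}^n\theta=\theta\chi_z$, multiplied by the rule
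\[
(n_1,z_1,c_1)(n_2,z_2,c_2)=(n_1n_2,\,z_1z_2,\,c_1c_2\chi_{z_1}(n_2)),
\]
modulo the triples $(s,1,\theta(s)^{-1})$ with $s\in S(F)$.

Let $\wh N$ be the group of $\hat n\in\wh H^+$ such that ${}^{\hat n}\varphi_H=\underline z\varphi_H$ for some $z\in\cX$.
Such an $\hat n$ normalizes $\wh S$ by (K3).
Its Weyl class lies in $\Omega$, since $\hat n$ commutes with $\varphi_H$ modulo $Z(\wh H)$.
Let $\wh N_\eta$ be the stabilizer of $\eta$, and put
\[
\tBox_{\spec}=(\wh N_\eta\times\C^\times)/\{(k,\eta(k)^{-1})\mid k\in\wh S^{\Gamma,+}\}.
\]

By Lemmas~\ref{lem:base} and~\ref{lem:equations}, both groups are central extensions of $\cW$ by $\C^\times$.
We say that an element of either group \emph{lies over} its component $z\in\cX$.
The elements lying over $1$ form the groups $\Box_{\autm}$ and $\Box_{\spec}$.
From the definitions, the commutator of $x_i=(n_i,z_i,1)$, respectively of $x_i=(\hat n_i,1)$, is
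\begin{equation}\label{eq:commutators}
[x_1,x_2]=\theta([n_1,n_2])\,\frac{\chi_{z_1}(n_2)}{\chi_{z_2}(n_1)},
\qquad\text{respectively}\qquad
[x_1,x_2]=\eta([\hat n_1,\hat n_2]).
\end{equation}

\begin{remark}
A Howe factorization writes $\theta=\phi_{-1}\cdot\phi|_{S(F)}$, where $\phi_{-1}$ has depth zero and $\phi=\prod_{i\ge0}\phi_i|_{H(F)}$.
In \cite{AO} the extensions are formed with $(H,\phi_{-1})$.
They are the same as ours: on the automorphic side use $(n,z,c)\mapsto(n,z,c\phi(n))$, and on the spectral side the parameters differ by a cocycle with values in $Z(\wh H)$.
\end{remark}

\subsection{The class of the block}

Let $N_\theta$ be the stabilizer of $\theta$ in $N$.
The representations attached to $(S,\theta)$ are labelled by the irreducible representations $\rho$ of $N_\theta$ on which $S(F)$ acts by $\theta$.
We regard these as the elements of $\Irr(\Box_{\autm},\id)$, through $\rho(n,1,c)=c\rho(n)$.
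We first write Kaletha's definition as a single tensor product.
Below, each semidirect product maps to the ambient group by multiplication.

Let $y$ be the vertex of $H$ attached to $S$, let $K\supset N$ be its stabilizer in $H(F)$, and let $K_0$ be its parahoric subgroup.
Let $N_1\subset N$ be the stabilizer of the restriction of $\theta$ to the maximal compact subgroup of $S(F)$.
Let $V$ be the Deligne--Lusztig module of $K_0$ attached to $\phi_{-1}|_{S(F)_0}$ and to a maximal unipotent subgroup $\mathsf U$ of the reductive quotient.
Kaletha fixes a normalized $N_1$-equivariant family $\Psi$ of intertwining operators between the modules attached to the groups ${}^n\mathsf U$ \cite[Section~2.7, Proposition~3.2.4]{Kal21}.
These two properties say that the operators $\Psi_{\mathsf U,{}^n\mathsf U}\circ\Ad(n)_*$ make $V$ a representation of $K_0\rtimes N_1$.
His Deligne--Lusztig module for $K$ is
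\[
\kappa=\C[K]\otimes_{K_0\rtimes S(F)}(V\otimes\phi_{-1}),
\]
and $n\in N_\theta$ acts on it by $k\otimes v\mapsto kn^{-1}\otimes nv$ \cite[Corollary~2.6.4, Remark~2.6.5, Section~2.7]{Kal21}.
The constituent labelled by $\rho$ is the space of $N_\theta$-invariants, or equivalently coinvariants, of $\kappa\otimes\rho\phi^{-1}$.
The twisted Yu construction \cite{Yu,FKS} inflates it to Yu's group $K^d$, tensors it with a representation $\kappa_+$ built from the $\phi_i$ with $i\ge0$, and induces compactly to $G(F)$.
Call the result $\pi_\rho$.

Let $J\subset K^d$ be the preimage of the reductive quotient of $K_0$.
This is a compact group normalized by $N$.
Let $\cV$ be the representation $V\otimes\kappa_+\otimes\phi^{-1}$ of $J\rtimes N_1$, where $\phi^{-1}$ is viewed as a character of $N_1$.
Transitivity of induction and the projection formula give
\begin{equation}\label{eq:pi}
\pi_\rho=(\Pi\otimes\rho)_{N_\theta},\qquad
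\Pi=\C[G(F)]\otimes_{J\rtimes S(F)}(\cV\otimes\theta),
\end{equation}
where $n\in N_\theta$ acts on $\Pi$ by $g\otimes v\mapsto gn^{-1}\otimes nv$.

For $\chi\in X_{\unr}(G)$, we use for $(S,\theta\chi)$ the same $\phi_i$ with $i\ge0$ and the same $\Psi$.
Then $\cV$ is unchanged, so the representation attached to $(\theta\chi,\rho\chi)$ is $\pi_\rho\otimes\chi$.
The classification in \cite[Sections~3.3 and~3.4]{Kal21}, together with \cite[Section~3.6]{Kal19}, gives the following.
\begin{itemize}
\item[(K4)]
The $\pi_\rho$ are irreducible and pairwise non-isomorphic.
If $(S,\theta)$ and $(S,\theta\chi)$ give rise to a common representation, then $\theta\chi={}^n\theta$ for some $n\in N$.
\end{itemize}

\begin{proposition}\label{prop:autm}
Let $\rho,\rho'\in\Irr(\Box_{\autm},\id)$ and $z,z_1,z_2\in\cX_G$, and let $\fs$ be the inertial class of $\pi_\rho$.
\begin{enumerate}
\item
We have $\pi_\rho\simeq\pi_{\rho'}\otimes\chi_z$ if and only if ${}^x\rho\simeq\rho'$ for some $x\in\tBox_{\autm}$ over $z$.
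\item
If $x_i\in\tBox_{\autm}$ lies over $z_i$ and centralizes $\Box_{\autm}$, then $\alt[\mu_\fs](\chi_{z_1},\chi_{z_2})=[x_1,x_2]^{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $x=(n,z,c)$ with $z\in\cX_G$ we have $n\in N_1$, and we put
\begin{equation}\label{eq:action}
R(x)(g\otimes v)=c^{-1}\chi_z(g)\;gn^{-1}\otimes nv .
\end{equation}
This is well defined on $\Pi$, because $\chi_z$ is trivial on $J$ and $\chi_z(s)\theta(nsn^{-1})=\theta(s)$ for $s\in S(F)$.
The triples $(s,1,\theta(s)^{-1})$ act trivially.
Applying the formula twice produces the factor $\chi_{z_1}(n_2)^{-1}$, so $R(x_1)R(x_2)=R(x_1x_2)$.
Finally, $R(x)$ is a $G(F)$-isomorphism $\Pi\to\Pi\otimes\chi_z$.

By \eqref{eq:pi}, $\pi_\rho$ is the space of $\Box_{\autm}$-coinvariants of $R\otimes\rho$.
Hence $R(x)\otimes\id$ induces an isomorphism
\[
I_x\colon\pi_\rho\isoarrow\pi_{{}^x\rho}\otimes\chi_z .
\]
This proves the ``if'' part of (1).
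Conversely, suppose that $\pi_\rho\simeq\pi_{\rho'}\otimes\chi_z$.
By (K4) there is some $x$ over $z$.
Then $\pi_{{}^x\rho}\simeq\pi_{\rho'}$, so ${}^x\rho\simeq\rho'$ by (K4) again.

In (2) we have ${}^{x_i}\rho=\rho$, and $[I_{x_1},I_{x_2}]$ is induced by the scalar $R([x_1,x_2])=[x_1,x_2]^{-1}$.
Now use \eqref{eq:alt}.
\end{proof}

\subsection{The class of the enhanced parameter}

Let $z\in\cX_G$.
By (K3), the elements of $\wh G^+$ that conjugate $\varphi$ to $\underline z\varphi$ are exactly the elements of $\wh N$ over $z$.
In particular, $S_\varphi^+$ is the kernel of $\wh N\to\cX$.
We view $\rho\in\Irr(\Box_{\spec},\id)$ as a representation of the stabilizer $S^+_{\varphi,\eta}$ of $\eta$.
Kaletha's enhancement attached to $\rho$ is
\[
\rho^+=\C[S_\varphi^+]\otimes_{S^+_{\varphi,\eta}}\rho .
\]
By Clifford theory it is irreducible, and its $\eta$-isotypic subspace is $\rho$.

\begin{proposition}\label{prop:spec}
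Let $\rho,\rho'\in\Irr(\Box_{\spec},\id)$ and $z,z_1,z_2\in\cX_G$.
\begin{enumerate}
\item
We have $[(\varphi,\rho^+)]=z\cdot[(\varphi,\rho'^+)]$ if and only if ${}^x\rho\simeq\rho'$ for some $x\in\tBox_{\spec}$ over $z$.
\item
If $x_i\in\tBox_{\spec}$ lies over $z_i$ and centralizes $\Box_{\spec}$, then $\alt[\mu_{(\varphi,\rho^+)}](z_1,z_2)=[x_1,x_2]^{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The first condition says that ${}^{\hat n}\rho^+\simeq\rho'^+$ for some $\hat n\in\wh N$ over $z$.
Then ${}^{\hat n}\eta$ and $\eta$ both occur in $\rho'^+$, so they are $S_\varphi^+$-conjugate, and we may take $\hat n\in\wh N_\eta$.
Comparing $\eta$-isotypic subspaces gives ${}^{\hat n}\rho\simeq\rho'$.
The converse follows by inducing.

(2) Suppose that the image of $\hat n\in\wh N_\eta$ centralizes $\Box_{\spec}$.
Then $A_{\hat n}(h\otimes v)=\hat nh\hat n^{-1}\otimes v$ defines an isomorphism ${}^{\hat n}\rho^+\to\rho^+$, and $A_{\hat n}$ is multiplicative in $\hat n$.
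We may assume that $x_i=(\hat n_i,1)$.
Since $\cW$ is abelian, $k=[\hat n_1,\hat n_2]$ lies in $\wh S^{\Gamma,+}$.
Hence
\[
[A_{\hat n_1},A_{\hat n_2}]=A_k=\eta(k)^{-1}\rho^+(k).
\]
Now use \eqref{eq:alt} and \eqref{eq:commutators}.
\end{proof}

\subsection{Comparison of the commutator pairings}

\begin{theorem}\label{thm:comparison}
The extensions $\tBox_{\autm}$ and $\tBox_{\spec}$ of $\cW$ have the same commutator pairing.
Consequently there is an isomorphism of extensions $\widetilde\iota\colon\tBox_{\autm}\isoarrow\tBox_{\spec}$.
\end{theorem}
\begin{proof}
Let $(w_1,z_1),(w_2,z_2)\in\cW$.
Choose $m_i$ and $\hat m_i$ as in Lemma~\ref{lem:base}, and then $s_i$ and $\hat s_i$ as in Lemma~\ref{lem:equations}.
Put $n_i=s_im_i\in N$, and let $\hat n_i\in\wh N_\eta$ lift $\hat m_i\hat s_i^{-1}$.
Define
\begin{align*}
f&\colon S_{\ad}\to S\times S, & f(t)&=(d_{w_1}(t),\,d_{w_2}(t)),\\
g&\colon S\times S\to S, & g(u_1,u_2)&=\frac{w_1(u_2)}{u_2}\cdot\frac{u_1}{w_2(u_1)} .
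\end{align*}
Since $w_1$ and $w_2$ commute, $g\circ f=1$.
Put
\[
u=(s_1,s_2),\qquad \hat u=(\hat s_2^{-1},\hat s_1),\qquad \zeta=(z_2^{-1},z_1).
\]
The equations of Lemma~\ref{lem:equations} become
\[
\sigma(u)/u=f(b),\qquad
\hat g\circ a=\bigl(a/w_2^{-1}(a),\ w_1^{-1}(a)/a\bigr)=\partial\hat u\cdot\underline\zeta^{-1}.
\]
Also $\hat f(\zeta)=1$, because the $z_i$ are central in $\wh H$.
So Lemma~\ref{lem:duality} applies, and gives
\begin{equation}\label{eq:key}
\theta(g(u))\,\langle u,\zeta\rangle=\langle b,\hat c\rangle,
\qquad
\hat c:=\hat f(\hat u)^{-1}=\hat d_{w_1}(\hat s_2)/\hat d_{w_2}(\hat s_1)\in\wh S_{\scn}^\Gamma .
\end{equation}
It remains to recognize the two sides.

Multiplying out gives $[n_1,n_2]=g(u)\,[m_1,m_2]$.
The character $\theta$ is trivial on $[m_1,m_2]$, and each $\chi_z$ is trivial on the $m_i$.
By \eqref{eq:commutators}, the automorphic commutator is therefore
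\[
\theta(g(u))\,\chi_{z_1}(s_2)\,\chi_{z_2}(s_1)^{-1}=\theta(g(u))\,\langle u,\zeta\rangle .
\]

The spectral commutator is bimultiplicative, so it equals $\eta([\hat n_1^{-1},\hat n_2^{-1}])$.
A commutator in $\wh H^+$ can be computed using any elements of $\wh H_{\scn}$ with the same images in the adjoint group.
Now $\hat n_i^{-1}$ lifts $\hat s_i\hat m_i^{-1}$, and the $\hat m_i$ commute.
The same multiplication as above shows that $[\hat n_1^{-1},\hat n_2^{-1}]$ is the image of $\hat c$.
By \eqref{eq:eta}, the spectral commutator is $\langle b,\hat c\rangle$.

The two pairings agree by \eqref{eq:key}, and Lemma~\ref{lem:heis}(1) provides $\widetilde\iota$.
\end{proof}

Let $\widetilde\iota$ be any isomorphism of extensions, and let $\iota\colon\Box_{\autm}\to\Box_{\spec}$ be its restriction.
Kaletha's correspondence sends $\pi_\rho$ to $[(\varphi,\iota(\rho)^+)]$.
The other members of the block of $\pi_\rho$ come from the pairs $(S,\theta\chi_z)$ with $z\in\cX_G$.
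Such a pair has the same $H$, $j_0$, $\eta$ and $\chi$-data as $(S,\theta)$.
Its parameter is thus $\underline z\varphi$, and its group $\Box_{\spec}$ is unchanged.
The map $(n,1,c)\mapsto(n,1,c\chi_z(n))$ identifies its group $\Box_{\autm}$ with that of $(S,\theta)$, and matches $\rho\chi_z$ with $\rho$.
Using $\iota$ through this identification, Kaletha's recipe reads
\begin{equation}\label{eq:llc}
\LLC_\iota(\pi_\rho\otimes\chi_z)=z\cdot[(\varphi,\iota(\rho)^+)] .
\end{equation}

\begin{corollary}\label{cor:main}
The map $\LLC_\iota$ is well defined, injective and compatible with unramified twists.
It satisfies Conjecture~\ref{conj}.
\end{corollary}
\begin{proof}
The isomorphism $\widetilde\iota$ matches the conditions in Propositions~\ref{prop:autm}(1) and~\ref{prop:spec}(1).
Hence two pairs $(\rho,z)$ give isomorphic representations in \eqref{eq:llc} exactly when they give the same enhanced parameter.
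This proves the first sentence.

Neither class changes under an unramified twist, since the same operators $I_\chi$ and $A_{\hat n}$ can be used.
So it suffices to treat $\pi_\rho$.
By the same two statements and Lemma~\ref{lem:heis}(2), an element of $\cX_G$ stabilizes $\pi_\rho$, or equivalently $\LLC_\iota(\pi_\rho)$, if and only if some element over it centralizes $\Box_{\autm}$.
Given two such elements $x_1,x_2$ over $z_1,z_2$, Propositions~\ref{prop:autm}(2) and~\ref{prop:spec}(2) give
\[
\alt[\mu_\fs](\chi_{z_1},\chi_{z_2})=[x_1,x_2]^{-1}
=[\widetilde\iota(x_1),\widetilde\iota(x_2)]^{-1}
=\alt[\mu_{(\varphi,\iota(\rho)^+)}](z_1,z_2).
\]
By Lemma~\ref{lem:heis}(1), $[\mu_{(\varphi,\iota(\rho)^+)}]$ is the inflation of $[\mu_\fs]$.
The same lemma shows that inflation along a surjection of abelian groups is injective, so the equality holds in $H^2(X_{\unr}(G)_{\pi_\rho},\C^\times)$.
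\end{proof}

\begin{remark}
The proof shows that the common class is independent of $\rho$ and is given by \eqref{eq:commutators}.
Moreover, every isomorphism of extensions $\Box_{\autm}\to\Box_{\spec}$ is the restriction of some $\widetilde\iota$.
Indeed, two such isomorphisms differ by a character of a subgroup of the abelian group $\cW$, and this character extends to $\cW$.
\end{remark}

\end{document}
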